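\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{rmk}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frac}{Frac}

\title{Residual Intersections and the Canonical Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a residual intersection formula that gives exactly the part of a
Fulton--MacPherson intersection product supported on an arbitrary closed
subscheme $Z$ of the intersection. This part is an alternating sum of the
classical main terms of a few thickenings of $Z$, and it is also Wu's residual
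class of a single thickening. The order of thickening that is needed has a
sharp bound independent of $Z$, and no fixed order serves for all
intersections. When the intersection is built from regularly embedded pieces,
with any multiplicities and any excess, we find all distinguished varieties and
express their contributions through normal bundles. This determines the
distribution of the limiting linear subspaces when a general hypersurface
degenerates to any arrangement of hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

Let $i:X\to Y$ be a closed regular embedding of codimension $d$, let $V$ be a
scheme of pure dimension $k$, and let $f:V\to Y$ be a morphism. Put
$W=f^{-1}(X)$. The normal cone $C=C_WV$ lies in the pull-back $N$ of the normal
bundle of $X$, and its intersection with the zero section is the refined
product $X\cdot V\in A_{k-d}(W)$ of Fulton and MacPherson [F]. Write
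$[C]=\sum m_j[C_j]$ with $C_j$ irreducible, and let $S_j\subset W$ be the
support of $C_j$. The $S_j$ are the distinguished varieties, and
\[
X\cdot V=\sum_j m_j\alpha_j,\qquad
\alpha_j=\{c(N)\cap s(C_j)\}_{k-d}\in A_{k-d}(S_j),
\tag{1.1}
\]
is the canonical decomposition. For a closed subscheme $Z$ of $W$, the part of
the product supported on $Z$ is
\[
(X\cdot V)^Z=\sum_{S_j\subset Z}m_j\alpha_j\ \in A_{k-d}(Z).
\]
This is the class wanted in enumerative problems, because it counts the
solutions of a generally perturbed problem that tend to $Z$ ([La],
[F, \S11.3]). For intersections of linearly equivalent divisors, van Gastel [G]
related (1.1) to the cycle produced by the St\"uckrad--Vogel algorithm.

Residual intersection formulas split $X\cdot V$ without using the components of
$C$. The formula of Fulton, Kleiman, Laksov, and MacPherson [F, Chapter 9] reads
\[
X\cdot V=\MM_Z+\RR,\qquad \MM_Z=\{c(N)\cap s(Z,V)\}_{k-d}.
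\tag{1.2}
\]
Its main term $\MM_Z$ equals $(X\cdot V)^Z$ when $Z$ is a connected component
of $W$, but in general it can be negative even if all the $\alpha_j$ are
non-negative. To come closer to (1.1), Wu [W1] introduced a second
decomposition
\[
X\cdot V=\RR_Z+\RR_R .
\tag{1.3}
\]
He showed that it is symmetric in two subschemes whose inverse images add up to
the exceptional divisor of the blow-up along $W$. He also showed that it then
agrees with (1.1) if the two subschemes are irreducible components and their
intersection contributes nothing. For two regularly embedded subschemes that
meet properly, he expressed both terms through normal bundles. Later work has
evaluated the total class in further cases. Hein [H] treats any number of local
complete intersections meeting in the expected codimensions. G.~Li [LiG]
computes $s(W,V)$ for transversal components, and for two components with
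excess under a condition on the residual scheme. Aluffi [Al] computes $s(W,V)$
when $W$ is monomial in divisors with regular crossings.

In this paper we give a residual formula for $(X\cdot V)^Z$ itself, with no
hypothesis on $Z$. Let $Z^{(n)}$ be the subscheme with ideal $\cI_W+\cI_Z^n$,
and let $\mu$ be the largest multiplicity of a point of $\PP(C)$. We prove that
for every $Z$ and every $n\ge\mu$,
\[
(X\cdot V)^Z=\RR_{Z^{(n)}}
=\sum_{t=1}^{d}(-1)^{t-1}\binom dt\{c(N)\cap s(Z^{(tn)},V)\}_{k-d}.
\tag{1.4}
\]
The last expression involves only ordinary Segre classes, for which algorithms
are available (see [HH]). For an intersection of hypersurfaces in a projective
variety, $\mu$ is at most the B\'ezout number, so (1.4) can be used with no
knowledge of the cone.

The paper is organized as follows. Section 2 contains the proof of (1.4)
(Theorem 2.4). We first show that Wu's decomposition is always a redistribution
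of the multiplicities $m_j$. We then show that $s(Z^{(n)},V)$ is a polynomial
in $n$ for $n\ge\mu$, whose constant term comes from the components of $C$
lying over $Z$. That $\mu$ serves for all $Z$ at once rests on an inequality
for valuations (Lemma 2.8). The rest of the section shows that the bounds are
attained and that thickening cannot be avoided.

Section 3 gives the canonical decomposition in closed form when $\cI_W$ is, up
to integral closure, a product of ideals of subschemes whose intersections are
regularly embedded in one another (Theorem 3.4). There may be any number of
factors, and they need not meet properly. Their intersections can then be
distinguished varieties, and we say exactly when this happens.

Section 4 applies this to the problem that motivated [W1], the limits of linear
subspaces on degenerating hypersurfaces. There the limit hypersurface had two
general components. Here it may have any number, and its linear components may
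be in any position.

\begin{rmk}{Blanket Conventions}
(1) Schemes are separated and of finite type over an algebraically closed
field, of any characteristic until Section 4. Points need not be closed.

(2) As in [W1], $W$ is nowhere dense in $V$; we also take it to be nonempty.
Nothing is lost, since the canonical decomposition is additive in $[V]$, and a
component $V'$ of $V$ contained in $W$ gives the single term
$c_d(N)\cap[V']$.

(3) Pull-backs of bundles and push-forwards by inclusions are not indicated. A
Cartier divisor and its first Chern class are denoted by the same letter.
Projective bundles parametrize lines, and $s(Q)=c(Q)^{-1}$ for a bundle $Q$.
\end{rmk}

\section{An exact residual intersection formula}

We keep the notation of the introduction for the fiber square
\[
\begin{CD}
W @>>> V\\
@VVV @VVfV\\
X @>>i> Y.
\end{CD}
\tag{2.1}
\]
Let $[V]=\sum\ell_\nu[V_\nu]$ be the fundamental cycle. By a \emph{model} we
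mean a morphism $\pi:\widetilde V=\coprod\widetilde V_\nu\to V$, with
$\widetilde V_\nu$ a normal variety proper and birational over $V_\nu$, on
which the subschemes under discussion pull back to Cartier divisors. For a
prime divisor $F$ of $\widetilde V_\nu$, let $v_F$ be its valuation and put
$\ell_F=\ell_\nu$. For a Cartier divisor $D$ on $\widetilde V$ we write
\[
[D]=\sum_F\ell_F\,v_F(D)\,[F].
\]
If $D$ is the inverse image of a nowhere dense subscheme $T$ of $V$, then the
natural map $D\to\PP(C_TV)$ pushes $[D]$ to $[\PP(C_TV)]$ and pulls $\cO(-1)$
back to $\cO(D)$. Hence $s(T,V)=\pi_*([D]/(1+D))$; see [F, \S4.2].

The inverse image of $W$ will always be called $E$, and
\[
\phi:E\to\PP(C),\qquad \eta:\PP(C)\to W
\]
are the natural maps. Let $Z$ be a closed subscheme of $W$ and $D$ its inverse
image. The two classes of [W1, (2.9) and Corollary 2.10] are
\[
\RR_Z=\Big\{c(N)\cap\pi_*\frac{[D]}{1+E}\Big\}_{k-d},\qquad
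\RR_R=\Big\{c(N)\cap\pi_*\frac{[E-D]}{1+E}\Big\}_{k-d}.
\tag{2.2}
\]
Wu defines them by two particular blow-ups. By the projection formula any model
gives the same result. We also put
\[
\sigma_i=\eta_*\Big(c(\cO(-1))^{-1}\cap
s_{k-1-i}\big(\eta^{-1}Z,\PP(C)\big)\Big)\in A_*(Z).
\tag{2.3}
\]
Finally, $\mu$ is the maximum of the Samuel multiplicities
$e(\cO_{\PP(C),x})$. It is finite, since on an affine open set these
multiplicities are bounded by the degree of a projective closure. Taking
generic points shows that $m_j\le\mu$ for all $j$.

\begin{stmt}{Theorem 2.4}
Consider the fiber square (2.1). Let $Z$ be any closed subscheme of $W$, and
let $Z^{(n)}$ be defined by $\cI_W+\cI_Z^n$.

(a) There are integers $0\le m_j(Z)\le m_j$, with $m_j(Z)>0$ if and only if
$S_j\subset Z$, such that
\[
\RR_Z=\sum_j m_j(Z)\,\alpha_j,\qquad
\RR_R=\sum_j\big(m_j-m_j(Z)\big)\,\alpha_j .
\tag{2.5}
\]
If $n\ge\max m_j$, then $\RR_{Z^{(n)}}=(X\cdot V)^Z$, and the corresponding
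residual class is the sum of the remaining terms of (1.1).

(b) For every $n\ge\mu$,
\[
s(Z^{(n)},V)=\sum_{i=0}^{k-1}n^i\sigma_i,\qquad\text{and}\qquad
\sigma_0=\sum_{S_j\subset Z}m_j\,s(C_j).
\tag{2.6}
\]

(c) For every $n\ge\mu$, we have in $A_{k-d}(Z)$
\[
(X\cdot V)^Z=\sum_{t=1}^{d}(-1)^{t-1}\binom dt
\{c(N)\cap s(Z^{(tn)},V)\}_{k-d}.
\tag{2.7}
\]
\end{stmt}

\begin{rmk}{Remarks}
(1) If $N$ is generated by its sections, the $\alpha_j$ are represented by
non-negative cycles [F, \S12.2]. By (2.5), so are both terms of (1.3), for
every $Z$. Also, whenever $W=Z_1\cup Z_2$ as sets and $n\ge\max m_j$, part (a)
gives
\[
X\cdot V=\RR_{Z_1^{(n)}}+\RR_{Z_2^{(n)}}-\RR_{(Z_1\cap Z_2)^{(n)}} .
\]
This is symmetric, and each term is a partial sum of (1.1). The hypotheses of
[W1, Theorem 3.6 and Corollary 3.13] are not needed.

(2) The terms of (1.1) with $S_j$ equal to a given variety $S$ add up to
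$(X\cdot V)^S-(X\cdot V)^{T}$, where $T$ is any sufficiently large proper
closed subset of $S$. So (2.7) computes the contribution of each distinguished
variety.

(3) When $Z$ is a reduced closed point, the $\sigma_i$ are the Segre numbers of
Gaffney and Gassler [GG], that is, the multiplicity sequence of [AM]; see also
[CC]. In that case (2.6) is of the same kind as the L\^e--Iomdine formulas
[Ms]. The device of splitting $[E]$ on the joint blow-up of two ideals, used
below, is taken from [KT] and [GG].

(4) As an illustration, intersect the plane cubics $x^2y=0$ and $xy^2=0$, and
let $Z$ be the origin. For $n\ge3$ the ideal $(x^2y,xy^2)+(x,y)^n$ has
multiplicity $2n+3$. Thus the origin accounts for $3$ of the $9$ intersections.
\end{rmk}

The uniformity in $Z$ comes from the following inequality of \L ojasiewicz
type.

\begin{stmt}{Lemma 2.8}
Let $(R,\mathfrak m,\kappa)$ be the local ring of a variety at a point of
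codimension $c\ge1$, and let $v$ be a discrete valuation of $\Frac R$ whose
ring dominates $R$. Suppose that nonzero elements
$g_1,\dots,g_c\in\mathfrak m$ have the same value $b$, and that the residues of
$g_2/g_1,\dots,g_c/g_1$ are algebraically independent over $\kappa$. Then
\[
v(z)\le e(R/zR)\,b\qquad\text{for every nonzero }z\in\mathfrak m .
\]
\end{stmt}

\begin{proof}
Put $e=e(R/zR)$. Since $\kappa$ is infinite, there are
$y_1,\dots,y_{c-1}\in\mathfrak m$ generating a reduction of the maximal ideal
of $R/zR$. As $z$ is not a zero divisor, $(y_1,\dots,y_{c-1},z)$ is a parameter
ideal of $R$ of multiplicity $e$ (see [Mt, \S14]). The completion $\widehat R$
is reduced and equidimensional, because $R$ is an excellent domain. After
choosing a coefficient field, $\widehat R$ is therefore a finite torsion-free
module of rank $e$ over the power series ring $A=\kappa[[y,z]]$.

The characteristic polynomial of multiplication by $g_i$ on
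$\widehat R\otimes_A\Frac A$ has coefficients in $A$, since $A$ is normal, and
it vanishes at $g_i$. Setting $z=0$ in its coefficients gives a monic
polynomial $\chi_i$ of degree $e$ over $\kappa[[y]]$ with
\[
\chi_i(g_i)\in z\widehat R .
\]
The inclusion of $R$ in the valuation ring $\cO_v$ extends to a local
homomorphism $\widehat R\to\widehat\cO_v$. Let $A'$ be the image of
$\kappa[[y]]$. It is a Noetherian local domain of dimension at most $c-1$ with
residue field $\kappa$. Extend $v$ to an algebraic closure of
$\Frac\widehat\cO_v$, and let $\Omega$ be the algebraic closure of $\Frac A'$
in that field. The image of $\chi_i$ splits over $\Omega$, so it has a root
$r_i\in\Omega$ with $v(g_i-r_i)\ge v(z)/e$.

Suppose that $v(z)>eb$. Then $v(r_i)=b>0$, and $r_i/r_1$ has the same residue
as $g_i/g_1$. So $v$ is nontrivial on $\Omega$, and its residue field there has
transcendence degree at least $c-1$ over $\kappa$. The same holds on
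$\Frac A'$, over which $\Omega$ is algebraic. For a valuation dominating a
Noetherian local domain, Abhyankar's inequality [Ab] bounds the rational rank
plus the residual transcendence degree by the dimension of the domain. It gives
$c\le\dim A'\le c-1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem 2.4]
(a) Let $F$ be a component of $E$ on a model. The scheme $\PP(C)$ has pure
dimension $k-1$. So either $\phi_*[F]=0$, and we say that $F$ is
\emph{contracted}, or $\phi_*[F]=\delta_F[\PP(C_j)]$ for some $j$ and some
$\delta_F\ge1$. In the second case $\pi(F)=S_j$. By the projection formula,
\[
\pi_*\frac{[F]}{1+E}=0\qquad\text{or}\qquad
\pi_*\frac{[F]}{1+E}=\delta_F\,s(C_j),
\tag{2.9}
\]
respectively. Sum over the $F$ that map onto $\PP(C_j)$. Since
$\phi_*[E]=[\PP(C)]$, we have $m_j=\sum\ell_F\delta_Fv_F(E)$, and we define
\[
m_j(Z)=\sum\ell_F\delta_Fv_F(D).
\]
Now $0\le D\le E$, and $v_F(D)>0$ exactly when $\pi(F)\subset Z$. So the
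assertions on $m_j(Z)$ hold, and (2.5) follows from (2.2) and (2.9).

The inverse image of $Z^{(n)}$ has order $\min(v_F(E),nv_F(D))$ along $F$. If
$F$ maps onto $\PP(C_j)$ and $n\ge m_j$, then $n\ge v_F(E)$, so this order is
$v_F(E)$ when $S_j\subset Z$ and $0$ otherwise. Hence $m_j(Z^{(n)})$ is $m_j$
or $0$ accordingly.

(b) Let $\widetilde V_\nu$ be the normalized blow-up of $V_\nu$ along the
product $\cI_W\cI_Z$. We first compute $s(Z^{(n)},V)$ for an arbitrary $n\ge1$.
Pass to a higher model on which $Z^{(n)}$ pulls back to a Cartier divisor $G$.
There $G$ is the scheme-theoretic intersection of $E$ and $nD$, so
\[
E=G+E',\qquad nD=G+D',
\]
with $E'$ and $D'$ effective and disjoint. Moreover $G$ and $D$ have the same
support. From $E'D'=0$ we get
\[
(1+E)(1+nD)=(1+G)(1+E+D').
\]
By [F, Theorem 2.4] we also have $D'\cap[G]=G\cap[D']=E\cap[D']$ in $A_*(D)$.
Therefore
\[
\frac{[G]}{1+G}=\frac{(1+E+D')\cap[G]}{(1+E)(1+nD)}
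=\frac{[G]+nE\cap[D]}{(1+E)(1+nD)} .
\]
Push this down to $\widetilde V$. There, write $[E]=[E]_1+[E]_2$, where $[E]_1$
collects the components contained in $D$. The cycle $[G]$ pushes forward to
$[E]_1-\Delta_n$, where
\[
\Delta_n=\sum_{F\subset D}\ell_F\max\big(0,\,v_F(E)-nv_F(D)\big)[F].
\]
Since $E\cap[D]=D\cdot[E]_1+D\cdot[E]_2$ in $A_*(D)$, we obtain in $A_*(Z)$
\[
\begin{aligned}
s(Z^{(n)},V)={}&\pi_*\Big(\frac1{1+E}\cap
\Big([E]_1+\frac{nD\cdot[E]_2}{1+nD}\Big)\Big)\\
&-\pi_*\frac{\Delta_n}{(1+E)(1+nD)} .
\end{aligned}
\tag{2.10}
\]

Consider the first term. The map $\phi$ is finite away from $D$, so every
contracted component of $E$ lies in $D$. Using [F, Lemma 4.2 and Proposition
4.2(a)] for the other components, we find
\begin{align*}
\phi_*\Big([E]_1+\frac{D\cdot[E]_2}{1+D}\Big)
&=\sum_F\ell_Fv_F(E)\,\phi_*s(D\cap F,F)\\
&=s(\eta^{-1}Z,\PP(C)).
\end{align*}
Replacing $D$ by $nD$ multiplies the part of dimension $k-1-i$ by $n^i$. So the
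first term of (2.10) is $\sum n^i\sigma_i$. The part of dimension $k-1$ is
$\phi_*[E]_1=\sum_{S_j\subset Z}m_j[\PP(C_j)]$, which gives the value of
$\sigma_0$.

Next, $\Delta_n=0$ if and only if $n$ is at least
\[
\theta(Z)=\max_{F\subset D}\frac{v_F(E)}{v_F(D)},
\tag{2.11}
\]
the maximum being taken on $\widetilde V$. It remains to show that
$\theta(Z)\le\mu$. Let $F\subset D$ be a prime divisor of $\widetilde V_\nu$,
and let $B$ be the blow-up of $V_\nu$ along $\cI_W$. Then $\widetilde V_\nu$ is
the normalized blow-up of $B$ along $\cI_Z\cO_B$. Let $x\in B$ be the image of
the generic point of $F$, and put $R=\cO_{B,x}$ and $c=\dim R$.

Choose generators of $\cI_ZR$, and let $g_1$ be one of least value, so that
$v_F(g_1)=v_F(D)$. The function field of $F$ has transcendence degree $c-1$
over $\kappa(x)$. As normalization is finite, this field is algebraic over the
subfield generated by $\kappa(x)$ and the residues of the quotients $g/g_1$,
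where $g$ runs through the generators. Hence we can choose $g_2,\dots,g_c$ among
them as in Lemma 2.8. Let $z$ generate $\cI_WR$. The ring $R/zR$ is a quotient
of $\cO_{\PP(C),x}$ of the same dimension, so $e(R/zR)\le\mu$. The lemma now
gives $v_F(E)\le\mu\,v_F(D)$.

(c) The class $\sigma_i$ has no component of dimension greater than $k-1-i$.
Thus
\[
P(n)=\sum_in^i\{c(N)\cap\sigma_i\}_{k-d}
\]
is a polynomial of degree less than $d$, and
$\sum_{t=0}^d(-1)^t\binom dtP(tn)=0$. By (b), $P(0)=(X\cdot V)^Z$ and
$P(tn)=\MM_{Z^{(tn)}}$ for $t\ge1$. This is (2.7).
\end{proof}

We next determine the exact range of (2.6), and bound $\mu$ by data that are
known in advance. The second argument is the one used for the positivity
theorems of [F, \S12.1]; compare [EL].

\begin{stmt}{Proposition 2.12}
Assume that $W$ is projective and $Z$ is nonempty.

(a) Formula (2.6) holds for a positive integer $n$ if and only if
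$n\ge\theta(Z)$.

(b) Suppose that $k\ge d$, and let $L$ be a very ample line bundle on $W$ such
that $N\otimes L^{-1}$ is generated by its sections. Then
$\mu\le\deg_L(X\cdot V)$. In particular, if $W$ is cut out on a projective
variety $V$ by hypersurfaces of degrees $a_1,\dots,a_d$, then (1.4) holds for
all $Z$ and all $n\ge a_1\cdots a_d\deg V$.
\end{stmt}

\begin{proof}
(a) We must show that the last term of (2.10) is nonzero when $\Delta_n\ne0$.
Let $h$ be the largest dimension of $\pi(F)$ for $F$ in $\Delta_n$. In dimension
$h$, such an $F$ contributes a positive multiple of
\[
\sum_{a+b=k-1-h}n^b\,\pi_*\big((-E)^a(-D)^b\cap[F]\big).
\]
This vanishes if $\dim\pi(F)<h$. If $\dim\pi(F)=h$, it is a positive multiple of
$[\pi(F)]$, because on the generic fiber of $F\to\pi(F)$ the bundles $\cO(-E)$
and $\cO(-D)$ are generated by sections and their product is ample. A nonzero
effective cycle on a projective scheme is not rationally equivalent to zero.

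(b) Embed $W$ in $\PP^a$ by $L$, choose a surjection $L^{\oplus b}\to N$, and
let $C'$ be the inverse image of $C$. The intersection of $C'$ with the zero
section is again $X\cdot V$. The total space of $\cO(1)^{\oplus b}$ over
$\PP^a$ is the complement of a linear space $\PP^{b-1}$ in $\PP^{a+b}$, and its
zero section is a linear space disjoint from $\PP^{b-1}$. Hence the closure of
$C'$ has degree $\deg_L(X\cdot V)$, and no point of $C'$ has a larger
multiplicity. Locally, $C'$ is the product of $C$ with an affine space, and the
complement of the zero section in $C$ is the product of $\PP(C)$ with
$\mathbb G_m$. So every multiplicity that occurs on $\PP(C)$ occurs on $C'$.
\end{proof}

\begin{rmk}{Example 2.13}
Both bounds are attained. Let $W$ be any effective divisor in a smooth variety,
and let $Z$ be a closed point where it has its largest multiplicity. Then
$\PP(C)=W$ and $\theta(Z)=\mu$.

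For the B\'ezout bound we use the equations familiar from the effective
Nullstellensatz (see [Ko]). In $V=\PP^d$, intersect the hypersurfaces
\[
x_1^{a_1},\quad x_1x_0^{a_2-1}-x_2^{a_2},\quad\dots,\quad
x_{d-1}x_0^{a_d-1}-x_d^{a_d},
\]
where $\delta=a_1\cdots a_d\ge2$. Then $W$ is supported at one point $p$, and in
suitable local coordinates $\cI_W=(t_1,\dots,t_{d-1},t_d^{\delta})$. For $Z=p$,
both $s(Z^{(n)},V)$ and $\RR_{Z^{(n)}}$ equal $\min(n,\delta)[p]$. At
$n=\delta-1$ the three members of (1.4) are $\delta[p]$, $(\delta-1)[p]$ and
$(\delta-d)[p]$. So the bound cannot be lowered for any choice of degrees.
\end{rmk}

One would prefer a single formula, with no parameter depending on $W$. We close
the section by showing that there is none, even if $s(W,V)$ and the Segre
classes of products of the two ideals are allowed as inputs.

\begin{stmt}{Proposition 2.14}
Fix finitely many expressions, each a finite sum of monomials
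$\cI_W^u\cI_Z^w$. There are two intersection products with $V=\PP^2$, the same
embedding $X\to Y$, the same support of $W$ and the same point $Z$, such that
the subschemes defined by each expression have the same Segre class in both,
while the two classes $(X\cdot V)^Z$ are different.
\end{stmt}

\begin{proof}
Let $X$ be the zero section of $\cO(2)\oplus\cO(a+b+1)$, and let $f$ be the
section $(x^2,xy^az^b)$, where $a,b\ge1$. Then $W$ is supported on the line
$\Lambda=\{x=0\}$, and $\cI_W=x\cdot(x,y^az^b)$. Let $Z$ be the point $p$ where
$x=y=0$. One component of $C$ lies over $p$. It corresponds to the monomial
valuation with $v(x)=a$ and $v(y)=1$, and $(X\cdot V)^Z=2a[p]$.

Each expression can be written as $\cI_W^u\mathcal K$, where $\mathcal K$ is a
sum of monomials one of which is a power $\cI_Z^w$. For $a\ge w$ we have
$\cI_W+\cI_Z^w=(x^2)+\cI_Z^w$, so $\mathcal K$ does not depend on $a$ and $b$.
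If $G$ is the divisor of $\mathcal K$ on a model, the Segre class in question is
\[
u[\Lambda]-\deg\big((uE+G)^2\big)[p].
\]
Here $\deg E^2=1-a-b$, and $\deg G^2$ depends only on $\mathcal K$. Finally
$\deg(EG)=\sum v_F(E)\deg(G\cap[F])$, where only the proper transform of
$\Lambda$ and the exceptional curves of the normalized blow-up of $\mathcal K$
matter. Along the former $v_F(E)=1$, and along the latter $v_F(E)=2v_F(x)$ once
$a$ is large. So for large $a$ all these Segre classes depend only on $a+b$.
Now compare $(a,2)$ with $(a+1,1)$.
\end{proof}

\section{The decomposition in closed form}

We now turn to a situation in which the canonical decomposition can be written
without thickenings or push-forwards. Let $Z_1,\dots,Z_m$ be nowhere dense
closed subschemes of $V$. For $B\subset\{1,\dots,m\}$ let $Z_B$ be the
scheme-theoretic intersection of the $Z_i$ with $i\in B$, so that
$Z_\emptyset=V$. We call the $Z_i$ a \emph{regular arrangement} if
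$Z_{B'}\to Z_B$ is a regular embedding whenever $B\subset B'$. Its codimension
may be zero and may vary between connected components, and formulas are to be
read on each of these separately. For example, the arrangement is regular if
all the $Z_B$ are smooth. We assume that there are positive integers $e_i$ such
that, on a model,
\[
E=e_1E_1+\dots+e_mE_m,\qquad E_i=\pi^{-1}(Z_i).
\tag{3.1}
\]
This says that $\cI_W$ and $\prod\cI_{Z_i}^{e_i}$ have the same integral
closure. For $m=2$ and $e_1=e_2=1$ it follows from the hypothesis of
[W1, Theorem 3.4]. We write $e(B)=\sum_{i\in B}e_i$.

Given bundles $Q_1,\dots,Q_l$ of ranks $q_1\ge1$ and $q_2,\dots,q_l\ge0$, define
a linear map on power series in $h_1,\dots,h_l$ by
\[
\tau_{Q_1,\dots,Q_l}(h_1^{a_1}\cdots h_l^{a_l})
=\sum s_{t_1}(Q_1)\cdots s_{t_l}(Q_l).
\tag{3.2}
\]
The sum is over all $t_1,\dots,t_l\ge0$ for which $\sum_{i\ge j}(a_i-q_i-t_i)$
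equals $-1$ when $j=1$ and is non-negative when $j\ge2$.

A \emph{stratum} is an irreducible component $S$ of some $Z_B$ with
$B\ne\emptyset$. Fix one, and let $A=\{i:S\subset Z_i\}$. Then $S$ is a
component of $Z_A$, and we let $\ell_S$ be its coefficient in $[Z_A]$. For
$B\subset A$, let $\rho(B)$ be the codimension of $Z_B$ in $V$ along $S$. A
\emph{chain through $A$} is a chain of subsets of $\{1,\dots,m\}$
\[
\cB:\quad\emptyset=B_0\subsetneq\dots\subsetneq B_l=A\subsetneq\dots
\subsetneq B_u,\qquad u\ge l.
\]
For such a chain let $Q_j$ be the normal bundle of $Z_{B_j}$ in $Z_{B_{j-1}}$,
put $y_j=\sum_{i\le j}e(B_i\setminus B_{i-1})h_i$, and set
\[
\psi_\cB=\frac1{1-y_l}\quad\text{if }u=l,\qquad
\psi_\cB=\frac{-e(B_u\setminus B_{u-1})}{(1-y_{u-1})(1-y_u)}\quad\text{if }u>l.
\tag{3.3}
\]
Let $\tau_\cB$ apply $\tau_{Q_1,\dots,Q_l}$ to the first $l$ variables and
$\tau_{Q_{l+1},\dots,Q_u}$ to the others. Finally, let
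$\gamma_\cB=Z_{B_u}\cdot S$ be the intersection product in $Z_A$. It is simply
$[Z_{B_u}\cap S]$ when $Z_A$ is smooth, and chains with
$Z_{B_u}\cap S=\emptyset$ are to be omitted.

\begin{stmt}{Theorem 3.4}
Let $Z_1,\dots,Z_m$ be a regular arrangement satisfying (3.1).

(a) The distinguished varieties of $X\cdot V$ are exactly the strata $S$ such
that, for every partition $A=A_1\sqcup\dots\sqcup A_p$ into nonempty sets,
\[
\rho(A_1)+\dots+\rho(A_p)-\rho(A)\ \ge\ p-1 .
\tag{3.5}
\]

(b) For every stratum $S$, the class $s_S=\sum_{S_j=S}m_js(C_j)$ in $A_*(S)$ is
\[
s_S=\ell_S\,e(A)\sum_{\cB}(-1)^{|B_u|-u}\,\tau_\cB(\psi_\cB)\cap\gamma_\cB,
\tag{3.6}
\]
where $\cB$ runs over the chains through $A$. The contribution of $S$ to the
canonical decomposition is $\{c(N)\cap s_S\}_{k-d}$, and $s(W,V)=\sum_Ss_S$.
\end{stmt}

\begin{rmk}{Remarks}
(1) If the $Z_i$ meet properly, then $\rho$ is additive and only the components
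of the $Z_i$ are distinguished. If moreover $m=2$ and $e_1=e_2=1$, there are two
chains through $\{1\}$. The short one gives the main term of
[W1, Corollary 3.16]. For the long one the coefficient of $h_1^ah_2^b$ in
$\psi_\cB$ is $-\binom{a+b+1}{b+1}$, and we recover the adjunct term given there.

(2) The linear algebra behind the theorem has appeared before. Conca and
Tsakiris [CT] showed that (3.5) describes the associated primes of a product of
ideals of linear forms. The multidegrees of the image of a projective space
under several linear projections were found by B.~Li [LiB], and equivariant
classes of such images, for matroids, in [LPST].
\end{rmk}

The proof uses three lemmas. The first reduces arbitrary subschemes to nested
ones. It is a form of the Brianchon--Gram relation, which is used in a similar
way for polymatroids in [DF].

\begin{stmt}{Lemma 3.7}
Let $E_i$, $i\in A$, be finitely many effective Cartier divisors on a variety
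$T$, all of whose scheme-theoretic intersections $E_B$,
$\emptyset\ne B\subset A$, are Cartier divisors. For a chain
$\cB:\emptyset=B_0\subsetneq\dots\subsetneq B_l=A$, put $E_i^\cB=E_{B_j}$ when
$i\in B_j\setminus B_{j-1}$. Then for every polynomial $\Phi$,
\[
\Phi\big((E_i)_{i\in A}\big)
=\sum_\cB(-1)^{|A|-l}\,\Phi\big((E_i^\cB)_{i\in A}\big)
\]
as operators on the Chow group of any scheme over $T$. In particular,
$\sum_\cB(-1)^{|A|-l}=1$.
\end{stmt}

\begin{proof}
Define Cartier divisors $G_B$ by the triangular system
$E_B=\sum_{B'\supset B}G_{B'}$. In a local ring, a principal ideal $(a,b)$ is
generated by $a$ or by $b$. So near any point we can number the elements of $A$
so that $E_1\ge E_2\ge\cdots$. There $E_B=E_{\max B}$. Hence
$G_{\{1,\dots,j\}}=E_j-E_{j+1}$, with $E_{|A|+1}=0$, and all other $G_B$ vanish
near the point. It follows that the $G_B$ are effective, and that $G_B$ and
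$G_{B'}$ are disjoint when $B$ and $B'$ are not comparable. In that case
$G_BG_{B'}=0$ as an operator.

Write the difference of the two sides as a polynomial in independent variables
$G_B$. It suffices to show that it vanishes when all variables outside one
maximal chain are set to zero, for then each of its monomials involves two
incomparable sets. After renumbering, we may thus assume that $E_B=E_{\max B}$
for all $B$.

The term of $\cB$ now depends, apart from its sign, only on the function $w$
given by $w(i)=\max B_j$ for $i\in B_j\setminus B_{j-1}$. Only the chain
$B_j=\{1,\dots,j\}$ has $w=\mathrm{id}$, and it gives the left-hand side. For
any other chain, take the least $i$ with $w(i)>i$, and let $B_j$ be the first
member containing $i$. The set $B_j\setminus\{i\}$ has the same maximum as
$B_j$. Insert it in the chain if it is absent, and delete it if it is present.
This involution preserves $w$ and reverses the sign, so the other terms cancel.
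\end{proof}

\begin{stmt}{Lemma 3.8}
Let $T_0\supset T_1\supset\dots\supset T_l$ be regular embeddings with normal
bundles $Q_1,\dots,Q_l$, where $Q_1$ has positive rank, and let $N_j$ be the
normal bundle of $T_j$ in $T_0$. There is a tower of projective bundles
$p:P\to T_l$, with line subbundles $L_j\subset N_j$ and classes
$h_j=-c_1(L_j)$, such that:

(i) $p_*(\Phi(h_1,\dots,h_l)\cap p^*\gamma)=\tau_{Q_1,\dots,Q_l}(\Phi)\cap\gamma$;

(ii) the map $P\to\PP(N_l)$ defined by $L_l$ is birational over every subvariety
of $T_l$;

(iii) if $T_1,\dots,T_l$ pull back to Cartier divisors $D_1,\dots,D_l$ under a
morphism to $T_0$, then the natural map $D_l\to\PP(N_l)$ lifts to $P$ in such a
way that $L_j$ pulls back to $\cO(D_j)$.
\end{stmt}

\begin{proof}
On $T_l$ there are exact sequences $0\to Q_j\to N_j\to N_{j-1}\to0$
[F, B.7.4]. Start with $\PP(Q_1)$ and its tautological line $L_1$. Given
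$L_{j-1}$, let $M_j\subset N_j$ be its inverse image, and pass to $\PP(M_j)$
with its tautological line $L_j$. The resulting scheme $P$ parametrizes systems
of lines $L_j\subset N_j$ such that $L_j$ maps into $L_{j-1}$. For $j\ge2$, the
$j$-th projection sends $h_j^a$ to
\[
s_{a-q_j}(M_j)=\sum_{0\le t\le a-q_j}s_t(Q_j)\,h_{j-1}^{a-q_j-t},
\]
and the first sends $h_1^a$ to $s_{a-q_1+1}(Q_1)$. This proves (i).

Where $L_l\to N_1$ is nonzero, each $L_j$ is the image of $L_l$. This open
condition is dense in the fibers of $P$ and of $\PP(N_l)$, which proves (ii).
For (iii), the surjections $N_j^*\to\cO(-D_j)|_{D_l}$ are compatible with the
inclusions of the ideals. Their duals form a system of lines of the required
kind.
\end{proof}

The third lemma is due to Lov\'asz [Lo]. We include a proof that works over any
field.

\begin{stmt}{Lemma 3.9}
Let $U_i$, $i\in A$, be nonzero subspaces of $\kappa^q$, and put
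$U_B=\sum_{i\in B}U_i$. Extend scalars to $\kappa(x_1,\dots,x_q)$, and let $H$
be the kernel of the linear form $\lambda(u)=\sum x_tu_t$. Then
\[
\dim\sum_{i\in A}(U_i\cap H)=\min\sum_j(\dim U_{A_j}-1),
\]
the minimum being taken over the partitions of $A$ into nonempty sets $A_j$.
\end{stmt}

\begin{proof}
No $U_i$ lies in $H$, so the left side is at most the right side. Call $B$
tight if $\sum_{i\in B}(U_i\cap H)=U_B\cap H$. Singletons are tight. Choose a
partition into tight sets $A_j$ with as few blocks as possible. It is enough to
show that the sum of the spaces $U_{A_j}\cap H$ is direct.

If it is not, we may renumber so that $u_1+\dots+u_p=0$ with
$0\ne u_j\in U_{A_j}\cap H$ and $p\ge2$ minimal. The matrix $(u_{jt})$ of
coordinates then has rank $p-1$. Put $B=A_1\cup\dots\cup A_p$ and
$M=\sum_{j\le p}(U_{A_j}\cap H)$. Choose $w_j\in U_{A_j}$ with
$\lambda(w_j)=1$; these vectors span $U_B/M$. Differentiating $\lambda(u_j)=0$
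shows that $\partial u_j/\partial x_t+u_{jt}w_j$ lies in $U_{A_j}\cap H$.
Summing over $j$ gives $\sum_ju_{jt}w_j\in M$ for every $t$. Hence
$\dim U_B/M\le1$. So $B$ is tight, contrary to the choice of the partition.
\end{proof}

\begin{proof}[Proof of Theorem 3.4]
Take a model on which every $Z_B$, $B\ne\emptyset$, pulls back to a Cartier
divisor $E_B$. Let $N_B$ be the normal bundle of $Z_B$ in $V$. The scheme
$\PP(N_B)$ is an exceptional divisor, so it has pure dimension $k-1$. In
particular the connected components of $Z_B$ are pure-dimensional.

Let $F$ be a component of $E$. Put $S=\pi(F)$ and $A=\{i:S\subset Z_i\}$, so that
$F\subset E_A$. We call $F$ \emph{principal} if $F\to\PP(N_A)$ is generically
finite. This means that $S$ is a stratum and that $F$ maps onto $\PP(N_A|_S)$.

\emph{Step 1: a component that is not contracted is principal.}
Let $F_\xi$ be the fiber of $F$ over the generic point $\xi$ of $S$. Since
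$\cO(1)$ is relatively ample on $\PP(C)$, the component $F$ is not contracted if
and only if the top self-intersection of $-E$ on $F_\xi$ is nonzero. Near
$F_\xi$ we have $E=\sum_{i\in A}e_iE_i$. So if $F$ is not contracted, Lemma 3.7
gives a chain ending at $A$ and a polynomial in $E_{B_1},\dots,E_{B_l}$ of
nonzero degree on $F_\xi$. Let $P$ be the tower of
$V\supset Z_{B_1}\supset\dots\supset Z_A$. By Lemma 3.8(iii) this polynomial is
pulled back from $P$, so $F\to P$ is generically finite. As $P$ has pure
dimension $k-1$, $F$ maps onto a component of $P$. By Lemma 3.8(ii), $F$ is
principal.

\emph{Step 2: proof of (a).}
By Step 1, every distinguished variety is a stratum. Now fix a stratum $S$, and
put
\[
\Gamma=\sum\ell_F\,v_F(E_A)[F],
\]
the sum being over the principal $F$ with $\pi(F)=S$. Since $[E_A]$ pushes
forward to $[\PP(N_A)]$, the cycle $\Gamma$ pushes forward to
$\ell_S[\PP(N_A|_S)]$. In particular such $F$ exist.

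On $F_\xi$, the bundle $\cO(-E)$ is the pull-back of an ample bundle on
$\prod_{i\in A}\PP(N_i)_\xi$. So $S$ is distinguished if and only if the product
of linear projections
\[
\PP(N_A)_\xi\dashrightarrow\prod_{i\in A}\PP(N_i)_\xi
\]
is generically finite. Let $U_i\subset(N_A^*)_\xi$ be the conormal space of
$Z_i$, so that $\dim U_B=\rho(B)$. The generic point of $\PP(N_A)_\xi$ is a
hyperplane $H$ in $U_A$. The fiber through it is open in the projective space of
linear forms vanishing on $\sum(U_i\cap H)$. Thus the map is generically finite
if and only if this sum has dimension $\rho(A)-1$. By Lemma 3.9 this is
condition (3.5).

\emph{Step 3: the factors that contain $S$.}
Let $F$ be principal with $\pi(F)=S$, and let $i\in A$. On $F$, the natural map
$\cO(E_A)\to\cO(E_i)$ is induced by the surjection $N_A\to N_i$, which does not
kill the generic line. Hence $v_F(E_i)=v_F(E_A)$, and $v_F(E)=e(A)v_F(E_A)$. By
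(2.9) and Step 1,
\[
s_S=e(A)\,\pi_*\frac{\Gamma}{1+\sum_ie_iE_i}.
\]
Let $g:S'\to S$ be the blow-up of the product of the ideals of the proper
subschemes $Z_B\cap S$, $B\not\subset A$, and put $D_B=g^{-1}(Z_B)$. Replace
each $F$ by the closure of the graph of $F\dashrightarrow S'$. This does not
change the push-forward, and for $i\notin A$ the divisors $E_i$ and $D_i$ now
have the same pull-back.

Apply Lemma 3.7 to the $E_i$ with $i\in A$. For a chain ending at $A$, with
tower $P$, Lemma 3.8(ii) shows that $\Gamma$ pushes forward to
$\ell_S[P\times_{Z_A}S']$. By Lemma 3.8(i), $s_S$ is therefore $\ell_Se(A)$ times
\[
\sum(-1)^{|A|-l}\,g_*\Big(\tau_{Q_1,\dots,Q_l}
\Big(\frac1{1-y_l+\sum_{i\notin A}e_iD_i}\Big)\cap[S']\Big),
\tag{3.10}
\]
where the sum is over the chains ending at $A$.

\emph{Step 4: the other factors.}
Apply Lemma 3.7 on $S'$ to the $D_i$ with $i\notin A$. The fraction in (3.10)
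becomes
\[
\sum(-1)^{m-|A|-(w-l)}\,\frac1{1-y_w},
\]
summed over the chains $A=B_l\subsetneq\dots\subsetneq B_w=\{1,\dots,m\}$, where
$h_j=-D_{B_j}$ for $j>l$. Telescoping gives
\[
\frac{[S']}{1-y_w}=\frac{[S']}{1-y_l}
-\sum_{u=l+1}^{w}\frac{e(B_u\setminus B_{u-1})\,[D_{B_u}]}{(1-y_{u-1})(1-y_u)} .
\]
The term of index $u$ depends only on $B_1,\dots,B_u$; we give the first term the
index $l$. By the last assertion of Lemma 3.7, the signs
$(-1)^{m-|B_u|-(w-u)}$ of all continuations of the chain beyond $B_u$ add up to
$1$. We are left with one term for each chain $\cB$ through $A$, with sign
$(-1)^{|B_u|-u}$. For $u=l$ it is the term in (3.6). For $u>l$ it is
\[
g_*\big(\tau_{Q_1,\dots,Q_l}(\psi_\cB)\cap[D_{B_u}]\big).
\tag{3.11}
\]

To evaluate (3.11), work on the connected component of $Z_A$ that contains $S$.
There $Q_{l+1}$ has positive rank, since a regular embedding of codimension zero
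is open and closed, while $S\not\subset Z_{B_{l+1}}$. Let $p:P'\to Z_{B_u}$ be
the tower of $Z_A\supset Z_{B_{l+1}}\supset\dots\supset Z_{B_u}$, and let $N'$
be the normal bundle of $Z_{B_u}$ in $Z_A$. Both $P'$ and $\PP(N')$ have pure
dimension $\dim S-1$. So every cycle of that dimension on either of them is the
pull-back of a unique cycle on $Z_{B_u}$, and by Lemma 3.8(ii) push-forward from
$P'$ to $\PP(N')$ preserves the latter cycle.

The image of $[D_{B_u}]$ in $\PP(N')$ is $[\PP(C_{Z_{B_u}\cap S}S)]$. By the
definition of the intersection product, this is the pull-back of a cycle on
$Z_{B_u}\cap S$ representing $\gamma_\cB$. Hence $[D_{B_u}]$ pushes forward to
$p^*\gamma_\cB$ on $P'$. By Lemma 3.8(i) and (iii), (3.11) equals
$\tau_\cB(\psi_\cB)\cap\gamma_\cB$. This proves (3.6). The last assertions of
the theorem follow from (1.1) and (a).
\end{proof}

\section{Geometric meaning and applications: limiting linear subspaces on arrangements}

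We now work over $\mathbb C$. Let $G$ be the Grassmannian of $r$-planes in
$\PP^n$ and $U$ its universal subbundle. A hypersurface $X=\{f=0\}$ of degree
$\delta$ gives a section of $N=\Sym^\delta U^*$, whose zero scheme $F_X$
parametrizes the $r$-planes in $X$. Intersecting this section with the zero
section gives a fiber square (2.1) with $V=G$ and $W=F_X$.

Since $N$ is generated by forms of degree $\delta$, the dynamic interpretation of
[F, \S11.3] applies; see [W2] for this setting. For a general form $g$, the limit
as $t\to0$ of the cycle of $r$-planes on $\{f+tg=0\}$ is
$\sum m_j\Lambda_j$, where $\Lambda_j$ is a non-negative cycle on $S_j$
representing $\alpha_j$. No component of $\Lambda_j$ lies in a prescribed proper
closed subset of $S_j$. We say that $S$ \emph{receives} the limits
$\sum_{S_j=S}m_j\Lambda_j$. Theorem 2.4 expresses their class through Segre
classes for every hypersurface $X$. For arrangements, Theorem 3.4 reduces it to
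Schubert calculus.

\begin{stmt}{Proposition 4.1}
Let $X=e_1X_1+\dots+e_mX_m$, where some of the $X_i$ are hyperplanes in arbitrary
position and the others are general hypersurfaces of degrees at least two. Then
the schemes $Z_i=F_{X_i}$ form a regular arrangement in $G$ satisfying (3.1). The
distinguished varieties are given by (3.5), and the class of the limiting
$r$-planes received by a stratum $S$ is $\{c(N)\cap s_S\}_{\dim G-\rk N}$, with
$s_S$ given by (3.6). Each $Q_j$ is a direct sum of symmetric powers of $U^*$.

If all the $X_i$ are hyperplanes, the strata are the Grassmannians of $r$-planes
in their intersections. Let $\rk B$ be the codimension of $\bigcap_{i\in B}X_i$
in $\PP^n$. Then (3.5) reads
\[
(r+1)\big(\rk A_1+\dots+\rk A_p-\rk A\big)\ge p-1 .
\tag{4.2}
\]
\end{stmt}

\begin{proof}
Let $f_i$ be an equation of $X_i$. Given $B$, keep its nonlinear members and a
maximal independent subset of its linear members. Then $Z_B$ is the zero scheme of
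the resulting section of $\bigoplus\Sym^{\deg f_i}U^*$. The linear forms cut out a
Grassmannian of the expected codimension, or the empty set. The other components
are general sections of globally generated bundles. Hence $Z_B$ is empty or of the
expected codimension, and the section is regular because $G$ is smooth. For
$B\subset B'$ the equations kept for $B$ can be extended to those for $B'$. So
$Z_{B'}\to Z_B$ is a regular embedding, and its normal bundle is the sum of the
additional summands.

Locally on $G$, the ideal of $F_X$ is generated by the coefficients of the
restriction of $f=\prod f_i^{e_i}$ to $U$, and similarly for each $f_i$. Gauss's
lemma over the valuation ring of a prime divisor $F$ on a model gives
$v_F(E)=\sum e_iv_F(E_i)$. This is (3.1). For hyperplanes,
$\rho(B)=(r+1)\rk B$. Now apply Theorem 3.4.
\end{proof}

The case of two general components is [W1, Proposition 4.1]. In special position
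something new occurs: a positive number of limits can be forced into the
intersections of the components.

\begin{rmk}{Example 4.3}
\emph{Cubic surfaces degenerating to three planes through a line.}
Let $\Lambda$ be the line. For $S=F_{X_1}\cong\PP^2$ we have $A=\{1\}$, and the
chain ending at $A$ gives $\int_Sc(\Sym^3U^*)s(U^*)=15$. The longer chains give
classes supported at the point $[\Lambda]$. The two chains $\{1\}\subset\{1,i\}$
give $-3$ each, the chain $\{1\}\subset\{1,2,3\}$ gives $12$, and the two maximal
chains give $-9$ each. So each plane receives $15-6+12-18=3$ lines.

The stratum $S=[\Lambda]$ has $A=\{1,2,3\}$ and satisfies (4.2). Each of the nine
chains that begin with a singleton gives $\tau_{U^*,U^*}((h_1+2h_2)^3)=20$, and
their signs add up to $3$. Each of the other four gives $27$, and their signs add
up to $-2$. Thus $3(60-54)=18$ lines tend to $\Lambda$ itself, and
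$3\cdot3+18=27$.
\end{rmk}

\begin{rmk}{Example 4.4}
\emph{Quintic threefolds degenerating to five distinct hyperplanes.}
We name each stratum by the corresponding linear subspace of $\PP^4$. Evaluating
(3.6) gives the following numbers. Suppose that the other four hyperplanes cut a
given one in distinct planes with multiplicities $b_1,b_2,\dots$. Then it receives
\[
1275-270\sum b_i^2+50\sum b_i^3+30\sum_{i<j}b_i^2b_j^2-120\,\epsilon
\]
lines, where $\epsilon=1$ if there are four distinct planes and they share a line,
and $\epsilon=0$ otherwise.

A plane is distinguished when it lies in at least three hyperplanes. If it lies in
exactly three, it receives $450$ or $90$ lines, according as the other two cut it
in different lines or in the same line. It receives $1440$ lines if it lies in
four hyperplanes, and $2100$ if it lies in five. A line is distinguished when it
lies in all five hyperplanes and no plane lies in four, and then it receives
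$5\cdot5!=600$ lines. All possible distributions are listed below.
\[
\begin{array}{l|c|c|c}
\text{position}&\text{hyperplanes}&\text{planes}&\text{line}\\ \hline
\text{no triple plane, no common line}&5\cdot575&&\\
\text{no triple plane, a common line}&5\cdot455&&600\\
\text{one triple plane, no common line}&3\cdot425+2\cdot575&450&\\
\text{one triple plane, a common line}&3\cdot425+2\cdot455&90&600\\
\text{two triple planes}&395+4\cdot425&2\cdot90&600\\
\text{a quadruple plane}&4\cdot245+455&1440&\\
\text{a quintuple plane}&5\cdot155&2100&
\end{array}
\]
Each row adds up to $2875$. The first contains the case of general position, which
goes back to Katz [Ka].
\end{rmk}

\end{document}
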